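\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{Local Hidden Variables for quantum lattice theories\\ at all times, with optimal accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}\noindent{\large\bf Abstract}\\[8pt]
It has been argued by 't~Hooft that a local, deterministic, classical system can imitate any quantum model to any finite accuracy. We prove a version of this claim that is uniform in volume and in time, for lattice models with bounded finite-range interactions and a product initial state. A reversible cellular automaton with signal speed $v$, whose cells start out statistically independent, reproduces the history of measurement records with error probability at most $K/v$ per record. The constant $K$ depends only on the dimension of space. The probability of any error within a radius $r$, between times $t_1$ and $t_2$, is at most $K\,(1+r/t_1+\log_2(t_2/t_1))/v$. Up to a constant factor, no automaton with independent initial data can guarantee more. This converse requires no free choice of settings. Up to time $T$, a number of bits per cell polynomial in $vT$ suffices. If the settings are supplied from outside, the optimal error per record is of order $\min(1,T/v)$ instead.
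\end{quotation}

\section{Introduction}\label{intro}

Can quantum mechanics be the statistical description of a classical machine whose parts communicate only with their neighbours? In Refs.~\cite{tH21,tH20}, 't~Hooft proposes that it can. He places a fast, uniformly distributed variable at each point of space, and lets these variables trigger exchanges between slow states. A Schr\"odinger equation is obtained in first order perturbation theory, without an error bound. Bell's theorem~\cite{Bell} is to be evaded because the observers are parts of the machine.

Other constructions pay a price that grows with the size of the world. Slagle and Preskill~\cite{SP} obtain the Schr\"odinger equation for $n$ qubits from a local classical model with fast signals, but they need an extra dimension much longer than $2^n$. Ciepielewski, Okon and Sudarsky~\cite{COS} reproduce the quantum predictions exactly, by giving every point a copy of an entire universe, with all copies initially equal. They suggest that a variant might work from generic initial conditions, but leave this open. In models such as that of Brans~\cite{Brans}, the correlation between settings and hidden variables is postulated.

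Here we ask for one automaton that works in infinite volume and for all times. It must start without any correlations, and it must reproduce the joint statistics of measurements made at different times. We shall find that this is possible, and that the accuracy is governed by a single number: the speed of the hidden signals.

Section~\ref{setting} defines the problem, states the two main results, and explains why the mechanism of Ref.~\cite{tH21} has to be replaced. In Section~\ref{model} we build the automaton and bound its error. It divides space into random domains that grow with time, and it repairs its account of the past whenever the domains are redrawn. Section~\ref{local} shows that it is local and reversible, and counts its memory.

For a single time and a strict light cone, an approximation by independent blocks is elementary. Spinka~\cite{Spinka} went further, and sampled finitely dependent random fields exactly by means of growing cells. On a line, the range he needs exceeds $R$ with probability $O(1/R)$. Our construction is indebted to that idea. However, a quantum history is not finitely dependent: its correlation length grows without limit, and a Hamiltonian has no strict light cone. Moreover, each record has to be delivered on time.

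In Section~\ref{bell} we prove that the error bound is optimal. It is known that shallow quantum circuits can defeat classical communication of limited range~\cite{Barrett,BGKT}, even when there are no inputs~\cite{LNR}. We borrow such a test, and combine copies of it on many scales to obtain the sharp dependence on all parameters. Section~\ref{free} determines what changes if the observers are free to choose their settings. The limitations of the model are discussed in Section~\ref{building}, and Section~\ref{conc} concludes.

\section{Realistic systems and the records they must reproduce}\label{setting}

Space is the lattice $\Z^d$. Distances are taken in the maximum norm, and $B(x,r)$ is the closed ball of radius $r$ around $x$. A \emph{bond} is an elementary cube $x+\{0,1\}^d$.

A \emph{quantum model} has a finite-dimensional Hilbert space at each site, an initial state $\bigotimes_x\rho_x$, and a piecewise continuous Hamiltonian
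\begin{equation}
H(s)=\sum_x h_x(s)+\sum_{\text{bonds }e}h_e(s)\ ,\qquad \|h_e(s)\|\le 2\ .\label{ham}
\end{equation}
The on-site terms $h_x$ are unrestricted. Any bounded interaction of finite range takes this form after sites are grouped and the unit of time is chosen suitably. Finite systems are included, since bonds may vanish.

During each interval $(t-1,t]$, $t=1,2,\dots$, each site may undergo finitely many instantaneous on-site operations or measurements, at prescribed moments. Their outcomes form the \emph{record} $X(x,t)$, which takes at most $q$ values, $q\ge2$. Sites can contain coins, memories and control mechanisms, so that experimenters who choose and adapt their settings are part of the model. We call $X$ the quantum history, and $\mu$ its probability law. The infinite volume limit that defines $\mu$ is justified in Section~\ref{model}.

A \emph{realistic system of speed} $v$ is a deterministic automaton that makes $v$ ticks per unit of time, $v$ being a positive integer. At each tick, the new state of cell $x$ is a function of the states in $B(x,1)$. At integer times the cell shows a \emph{display} $Y(x,t)$, determined by its state. Hence
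\begin{equation}
Y(x,t)\ \text{ is a function of the initial data in }\ B(x,vt)\ .\label{cone}
\end{equation}
All randomness resides in the initial data. In the units of Eq.~\eqref{ham}, the speed of quantum signals is bounded by a constant that depends only on $d$.

We compare $X$ and $Y$ through a \emph{coupling}, that is, a joint distribution with the correct marginals, as is done in Ornstein's distance between random processes. A \emph{window} and its size are defined by
\begin{equation}
W=B(x,r)\times\{t_1,\dots,t_2\}\ ,\qquad
\Delta(W)=1+\frac r{t_1}+\log_2\frac{t_2}{t_1}\ ,
\end{equation}
for integers $r\ge0$ and $1\le t_1\le t_2$. We write $\mathrm{err}(W)$ for the probability that $Y$ and $X$ differ \emph{anywhere} in $W$. Our main results are these.

\begin{quote}{\bf Theorem A.} \emph{There is a constant $K$, depending only on $d$, with the following property. For every quantum model and every $v$, there is a reversible automaton of speed $v$, with independent and identically distributed initial data, and a single coupling, such that for all windows}
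\begin{equation}
\mathrm{err}(W)\le K\,\Delta(W)/v\ .\label{upper}
\end{equation}
\end{quote}

\begin{quote}{\bf Theorem B.} \emph{For all $v,r,t_1,t_2$ there is a quantum model, with site dimension bounded by an absolute constant, with the following property. For every automaton of speed $v$ with independent initial data, and every coupling, some window with these parameters has}
\begin{equation}
\mathrm{err}(W)\ge\frac1{64}\min\Big(1,\ \frac{\Delta(W)}{200\,v}\Big)\ .\label{lower}
\end{equation}
\end{quote}

A single record has $\Delta=1$, however late it is made. A laboratory of radius $t$ that operates from time $t$ to time $2t$ has $\Delta=3$. The joint distribution of all its records is therefore correct to within $3K/v$ in total variation, regardless of how many qubits it entangles.

Why not use the mechanism of Ref.~\cite{tH21}? Take two slow states. They are exchanged whenever the fast variables pass a crossing point, and the fast variables move autonomously in their stationary distribution. Let $p(n)$ be the probability of an odd number of exchanges in $n$ ticks. An odd number in $2n$ ticks requires an odd number in one of the two halves. By stationarity,
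\begin{equation}
p(2n)\le 2\,p(n)\ ,
\end{equation}
which is an inequality of the Leggett--Garg type~\cite{LG}. The intended Hamiltonian $\omega\sigma_y$, with $\omega$ small, gives $p(n)=\sin^2\omega n$. Since $\sin^2\frac\pi4-2\sin^2\frac\pi8>\frac15$, the classical probability is wrong by more than $1/15$ at one of two times. This holds for all periods of the fast variables and all positions of the crossing points. We shall keep the idea of one uniformly distributed variable per site, but let these variables communicate.

\section{A deterministic automaton for every quantum lattice model}\label{model}

We first define the displays as functions of the initial data, and then compare them with the quantum history. We may assume $v\ge12$, since otherwise \eqref{upper} is trivial for $K\ge12$. Put
\begin{equation}
\ell=\lfloor v/12\rfloor\ge v/24\ ,\qquad L_k=2^k\ell\ ,\qquad T_k=2^k\ ,\qquad c=30\cdot3^d\ ,
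\end{equation}
where $k=0,1,\dots$ will be called the level.

Each cell starts with a variable $\varphi_x$, uniform on $[0,1)$ and independent of all others. By splitting its binary digits, we regard $\varphi_x$ as a countable supply of independent uniform numbers. One of them for each level is the \emph{priority} $u_k(x)$. Each of the others is used at most once, to make a choice among finitely many alternatives with given probabilities. This is done by dividing $[0,1)$ into intervals of the appropriate lengths.

\paragraph{Domains.} The level $k$ \emph{centre} of $x$ is the site in $B(x,L_k)$ with the smallest $u_k$. Ties are broken lexicographically. Sites with the same centre form a \emph{domain}. This is a standard type of random partition~\cite{CKR}. A domain has diameter at most $2L_k$, and it takes its random numbers from its centre.

Let $r\le L_k$. If the smallest priority in $B(x,L_k+r)$ lies in $B(x,L_k-r)$, then all of $B(x,r)$ has the same centre. Therefore
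\begin{equation}
\PP\big(B(x,r)\text{ is split at level }k\big)\le
1-\Big(\frac{2L_k-2r+1}{2L_k+2r+1}\Big)^d\le\frac{2dr}{L_k}\ .\label{split}
\end{equation}
The final bound holds trivially for $r>L_k$ as well.

Let $E_k$ be the set of bonds that lie inside a level $k$ domain. For a set $E$ of bonds, let $\mu_E$ be the law of the records when all other bonds are removed from \eqref{ham}. Because the initial state is a product, $\mu_E$ \emph{factorises over the level $k$ domains whenever} $E\subset E_k$. Up to any given time, each factor is specified by finite-dimensional quantum mechanics.

\paragraph{Switching one bond.} Fix a finite set $C$ of sites and a time $T$. Let $\nu$ and $\nu'$ be the laws of the records on $A_{-1}=C\times\{1,\dots,T\}$, for two sets of bonds inside $C$ that differ by one bond $e$. We wish to turn a sample of $\nu$ into a sample of $\nu'$ while changing little far from $e$. Define the decreasing sets
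\begin{equation}
A_m=\{(y,s)\in A_{-1}:\ \dist(y,e)\ge 2cs+m\}\ ,\qquad m=0,1,\dots\label{Am}
\end{equation}

We build a coupling $\pi$ of $\nu$ and $\nu'$ in stages $m=-1,0,1,\dots$, as in a maximal coupling~\cite{Goldstein}. At stage $m$, consider each pattern $w$ of records on $A_m$. Let $f$ and $f'$ be the parts of $\nu$ and $\nu'$ that have this pattern and are not yet matched, with masses $|f|$ and $|f'|$. If both are nonzero, add $f\otimes f'/\max(|f|,|f'|)$ to $\pi$. This exhausts the smaller of the two.

Histories matched at earlier stages also agree on $A_m$. After stage $m$, the total mass matched within pattern $w$ is thus $\min(\nu(w),\nu'(w))$. Once $A_m$ is empty, everything has been matched. It follows that, for all $m$ simultaneously,
\begin{equation}
\pi(\text{the two histories differ on }A_m)\le\|\nu-\nu'\|_{A_m}\ ,\label{maximal}
\end{equation}
where $\|\cdot\|_A$ is the total variation distance between the marginals on $A$. To \emph{switch} $e$ means to replace the current history by one drawn from $\pi$, conditionally on the current one. Histories of probability zero are left alone.

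\paragraph{The rule.} We construct provisional histories $Y_k$, defined for times up to $T_k$. In each level $0$ domain, draw $Y_0$ from its factor of $\mu_{E_0}$. To pass from $Y_k$ to $Y_{k+1}$:
\begin{itemize}
\item[(i)] In each level $k$ domain, switch off the bonds of $E_k\setminus E_{k+1}$, one at a time in lexicographic order, with $T=T_k$.
\item[(ii)] In each level $k+1$ domain, switch on the bonds of $E_{k+1}\setminus E_k$ in the same way.
\item[(iii)] In each level $k+1$ domain, draw the records at times $T_k+1,\dots,T_{k+1}$ successively from $\mu_{E_{k+1}}$, conditionally on the earlier records in that domain.
\end{itemize}
The display is
\begin{equation}
Y(x,t)=Y_k(x,t)\ ,\qquad k=\lceil\log_2t\rceil\ .\label{display}
\end{equation}
A display, once shown, is never changed. Only the hidden account of the past is revised.

Given all priorities, \emph{$Y_k$ has exactly the law $\mu_{E_k}$} up to time $T_k$. Indeed, if this holds at level $k$, step (i) produces the law $\mu_{E_k\cap E_{k+1}}$. That law factorises over the new domains as well as the old ones. Step (ii) therefore receives independent inputs with the correct laws, and produces $\mu_{E_{k+1}}$. Step (iii) extends this law in time.

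\paragraph{The influence of one bond.} We now link the rule to the quantum model. The essential estimate is that, for $\nu,\nu'$ as above and every $A\subset A_{-1}$,
\begin{equation}
\|\nu-\nu'\|_A\le\sum_{(y,s)\in A}\exp\big(cs-2\,\dist(y,e)\big)\ .\label{influence}
\end{equation}

To derive it, give each record $(y,s)$ its own ancilla at site $y$. The measurements become on-site unitaries, which touch this ancilla only during $(s-1,s]$. All ancillas are read at time $T$.

We use the Lieb--Robinson bound~\cite{LR,NSY} in the following form. If $O$ acts on the bond $e$, and $V$ acts on a site at distance $D$ from $e$, and $U$ is the evolution over an interval of length $\tau$, then
\begin{equation}
\|[UOU^\dagger,V]\|\le2\|O\|\|V\|\sum_{n\ge D}\frac{(4\cdot3^d\,\tau)^n}{n!}
\le2\|O\|\|V\|\exp(c\tau-2D)\ .\label{LRb}
\end{equation}
The series is the usual sum over chains of $n$ overlapping bonds. Each bond meets $3^d$ bonds and contributes $2\|h_e\|\le4$, and a chain needs at least $D$ bonds. On-site terms and on-site unitaries are removed by the interaction picture, which preserves norms and supports. For the second inequality, multiply the $n$th term by $\exp(2n-2D)\ge1$ and use $4\exp(2)<30$.

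An event on $A$ is a projector $\Pi$ on the ancillas of $A$. By Duhamel's formula, its probabilities under $\nu$ and $\nu'$ differ by at most
\begin{equation}
\int_0^T\|[O_u,\Pi]\|\,du\ ,\qquad O_u=U(T,u)\,h_e(u)\,U(T,u)^\dagger\ ,
\end{equation}
where $U$ is the evolution with $e$ present. Let $\bar O_u$ be the Haar average of $O_u$ under conjugation by independent unitaries on the ancillas of $A$. It commutes with $\Pi$, and $\|\Pi-\frac12\|=\frac12$. Averaging over one ancilla at a time, we get
\begin{equation}
\|[O_u,\Pi]\|\le\|O_u-\bar O_u\|\le\sum_{a\in A}\ \sup_{V_a}\|[O_u,V_a]\|\ ,
\end{equation}
where $V_a$ runs over the unitaries on ancilla $a$. For $a=(y,s)$, the operator $V_a$ commutes with $h_e$ and with all evolution after time $s$. Its term vanishes for $u>s$. For $u<s$ it is at most $4\exp(c(s-u)-2\,\dist(y,e))$, by \eqref{LRb}. Integrating over $u$, with $c\ge4$, proves \eqref{influence}.

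On $A_m$ we have $cs-2\,\dist(y,e)\le-m-cs-\dist(y,e)$. Hence \eqref{maximal} and \eqref{influence} give
\begin{equation}
\PP(\text{switching $e$ changes a record in }A_m)\le K_1\exp(-m)\ ,\label{switch}
\end{equation}
with $K_1=\sum_{y\in\Z^d}\exp(-\dist(y,e))$. This constant depends neither on $C$ nor on $T$.

The right side of \eqref{influence} is summable over $e$ for each finite $A$. The law on $A$ therefore converges as more and more bonds are included, and this defines $\mu$. Moreover, $\mu_E$ is close to $\mu$ on $A$, uniformly in $E$, as soon as $E$ contains all bonds within a sufficiently large distance of $A$.

\paragraph{The error.} Consider the records in $B(x,r)\times\{1,\dots,t\}$, with $t\le T_k$, and put $R=r+2ct$. A bond is switched at most once between $Y_k$ and $Y_{k+1}$, and only if it is split at one of these two levels. By \eqref{split}, this has probability at most $3d/L_k$. Likewise, the probability that any bond within distance $2R$ of $x$ is switched is at most $3d(2R+1)/L_k$.

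For a bond at distance $D>2R$ from $x$, those of our records that belong to its domain lie in $A_m$, with $m=D-R>D/2$. Given the priorities, each switch receives an input with the correct law, so that \eqref{switch} applies. Adding the contributions,
\begin{align}
\PP\big(Y_k\ne Y_{k+1}\text{ on }B(x,r)\times\{1,\dots,t\}\big)
&\le\frac{3d}{L_k}\Big(2R+1+K_1\sum_e\exp\big(-\tfrac12\dist(x,e)\big)\Big)\nonumber\\
&\le K_2\,\frac{r+t}{L_k}\ ,\label{step}
\end{align}
where $K_2\ge1$ depends only on $d$.

This is summable over $k$. By the Borel--Cantelli lemma, each record is almost surely revised only finitely often. Define
\begin{equation}
X(x,t)=\lim_{k\to\infty}Y_k(x,t)\ .
\end{equation}
Given the priorities, $Y_k$ has law $\mu_{E_k}$, and $E_k$ contains any fixed finite set of bonds with probability tending to one. Thus \emph{$X$ has exactly the quantum law $\mu$.} Since $X$ and $Y$ are functions of the same variables $\varphi_x$, we have our coupling.

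Summing \eqref{step} over the levels from $k$ upwards gives
\begin{equation}
\PP\big(Y_k\ne X\text{ on }B(x,r)\times\{1,\dots,T_k\}\big)\le2K_2\,\frac{r+T_k}{L_k}\ .\label{tail}
\end{equation}
The displays in a window use the levels from $k_1=\lceil\log_2t_1\rceil$ to $k_2=\lceil\log_2t_2\rceil$. There are at most $2+\log_2(t_2/t_1)$ of these, so that
\begin{equation}
\mathrm{err}(W)\le\frac{2K_2}{\ell}\sum_{k=k_1}^{k_2}\Big(\frac r{2^k}+1\Big)
\le\frac{4K_2}{\ell}\,\Delta(W)\le\frac{96K_2}{v}\,\Delta(W)\ .
\end{equation}
This is the bound of Theorem~A. It remains to show that an automaton of speed $v$ can produce these displays.

\section{Special features. Locality, reversibility and memory}\label{local}

We claim that $Y_k(x,\cdot)$ depends only on the variables $\varphi_y$ in $B(x,6L_k)$. The level $k$ domain of a site is determined by the priorities within distance $3L_k$, which settles the case $k=0$. Suppose the claim holds at level $k$. The result of step (i) at a site requires $Y_k$, and the level $k+1$ centres, throughout its old domain. These are determined within distance $2L_k+6L_k$. Steps (ii) and (iii) require those results throughout the new domain, which adds $2L_{k+1}=4L_k$. The total is $12L_k=6L_{k+1}$, as claimed.

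In \eqref{display} we have $2^k<2t$, so that $6L_k<12\ell t\le vt$. This is condition \eqref{cone}.

Reversibility is obtained by keeping intermediate results, as usual~\cite{Bennett}. Give each cell a clock $n\in\Z$, registers $M_0,M_1,\dots$, and one display register for each $t$. The register $M_n$ is a table indexed by $B(0,n)$. Initially $n=0$, $M_0=\varphi_x$, and everything else is zero. At a tick, a cell whose neighbours all share its clock value $n\ge0$ does two things:
\begin{itemize}
\item It assembles a table for $B(x,n+1)$ from the tables $M_n$ in $B(x,1)$, taking each entry from one fixed neighbour, and adds it bitwise modulo 2 to $M_{n+1}$.
\item If $n+1=vt$, it evaluates \eqref{display} from $M_{n+1}$, and adds the result in the same way to display register $t$.
\end{itemize}
All clocks then advance. No cell alters a register that a neighbour reads in that tick. The tick is therefore undone, locally, by setting the clocks back and repeating the additions in reverse order. This completes the proof of Theorem~A. If the quantum model is translation invariant, so is the rule.

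So far the cells have infinite capacity. For a finite duration this is unnecessary:
\begin{quote}\emph{For windows with $t_2\le T$, Theorem~A holds with $K+1$ in place of $K$, for an automaton with at most $\mathrm{poly}(vT)\log q$ bits per cell. The polynomial depends only on $d$.}\end{quote}
Windows with $r>vT$ need not be considered, as the bound then exceeds 1. The displays in any other window depend on at most $J=\mathrm{poly}(vT)$ elementary operations. Each is a comparison of two priorities, or a choice among at most $Q=q^{(vT+1)^dT}$ alternatives by means of a fresh uniform number.

Truncate all uniform numbers to $\kappa$ binary digits. A comparison can change only through a tie, which has probability $2^{-\kappa}$. A choice with unchanged inputs can change only if the dyadic interval containing its number also contains a division point. This has probability at most $Q\,2^{-\kappa}$. With $\kappa=\lceil\log_2(vJQ)\rceil$, the additional error is at most $1/v$. Each cell stores polynomially many such numbers, and its clock can run modulo $vT+1$, with no additions in the last tick. On a finite lattice the evolution law is then a permutation of a finite set, as in Ref.~\cite{tH21}.

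Some growth of the memory with $T$ is unavoidable. Let every record be a fair coin, and suppose each is reproduced with error at most $\varepsilon<\frac12$ by cells of $b$ bits. By Fano's inequality, the displays in a cube of side $n$ up to time $T$ have entropy at least $n^dT(1-h(\varepsilon))$, where $h$ is the binary entropy. They are determined by $(n+2vT)^d\,b$ bits. Letting $n\to\infty$ gives $b\ge(1-h(\varepsilon))\,T$.

Finally, Ref.~\cite{tH21} aims at the Born probabilities of a wave function that is \emph{not} disturbed by measurements. Our method covers this too. Fix a product basis, and let $\mu_E$ now be the law under which the configurations at different integer times are independent, each having the Born distribution of the undisturbed state. The proof used only factorisation and Eq.~\eqref{influence}. Factorisation is clear. Eq.~\eqref{influence} holds for each time slice, by applying it to a model measured at that time only, and total variation is subadditive over independent slices. Hence:
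\begin{quote}\emph{One automaton displays, at every integer time $t$ and in every ball of radius $t$, the Born distribution of the solution of the Schr\"odinger equation, to within $2K/v$ in total variation.}\end{quote}

\section{What remains of Bell's theorem}\label{bell}

How does the automaton violate Bell's inequalities? With high probability, Alice, Bob, their coins and their source all lie in one domain. Settings and outcomes are then computed from the same random numbers. Statistical independence fails through an ordinary common cause, although the initial data have no correlations at all.

This explanation also shows where to look for errors: in an experiment too long for any common cause. We now prove Theorem~B. Of the automaton we use only Eq.~\eqref{cone} and the independence of the initial data. It may be irreversible and inhomogeneous, and its memory may be unlimited.

\paragraph{A chain of stations.} We use the Mermin--Peres square~\cite{Mermin,Peres}, combined with entanglement swapping as in Ref.~\cite{BGKT}. That independent sources can replace free inputs is an idea found in Refs.~\cite{Fritz,LNR}. The square is
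\begin{equation}
(O_{ij})=\begin{pmatrix}
\sigma_x\otimes1&1\otimes\sigma_x&\sigma_x\otimes\sigma_x\\
1\otimes\sigma_z&\sigma_z\otimes1&\sigma_z\otimes\sigma_z\\
\sigma_x\otimes\sigma_z&\sigma_z\otimes\sigma_x&\sigma_y\otimes\sigma_y
\end{pmatrix}.
\end{equation}
The entries of a row or a column commute. Each row has product $+1$, and the columns have products $+1,+1,-1$. All entries are real and symmetric, so that $O_{ij}\otimes O_{ij}$ fixes the state $|\Phi\rangle=\frac12\sum_{a=1}^4|a\rangle|a\rangle$.

Label the two-qubit Pauli operators $\sigma_p$, up to phases, by $p\in\Z_2^4$. Let $\chi_{ij}(p)=\pm1$ according to whether $\sigma_p$ commutes or anticommutes with $O_{ij}$. Then $\chi_{ij}(p+p')=\chi_{ij}(p)\chi_{ij}(p')$, and the product of the $\chi_{ij}(p)$ along any row or column is 1.

Place stations $y_0<\dots<y_n$ on a coordinate axis, with a state $|\Phi\rangle$ shared by each consecutive pair. Every intermediate station measures its two halves in the basis $(1\otimes\sigma_p)|\Phi\rangle$, and reports the label. The end stations then share $(1\otimes\sigma_p)|\Phi\rangle$, where $p$ is the sum of these reports. Alice, at $y_0$, draws a uniformly random row $i$, measures it, and reports $i$ and the outcomes $\alpha_1,\alpha_2,\alpha_3$. Bob, at $y_n$, does the same with a column $j$, obtaining $\beta_1,\beta_2,\beta_3$. All stations can act simultaneously. With certainty, the outcomes have the products of their row and column, and
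\begin{equation}
\alpha_j\,\beta_i=\chi_{ij}(p)\ .\label{test}
\end{equation}

\begin{quote}{\bf Chain lemma.} \emph{Suppose each classical report is a function of the independent initial data within distance $R$ of its station, and $y_n-y_0>4R$. Then, in any coupling, some classical report differs from the quantum one with probability at least $1/16$.}\end{quote}

We may assume that all classical reports have the allowed form, including the products, since replacing a forbidden value by an allowed one creates no new disagreement. Let $\lambda_A$ and $\lambda_B$ be the data in $B(y_0,R)$ and $B(y_n,R)$, and $\lambda_0$ the rest. These three are independent, and no station sees both $\lambda_A$ and $\lambda_B$. We can therefore write $p=p_A(\lambda_A,\lambda_0)+p_B(\lambda_B,\lambda_0)$. Eq.~\eqref{test} becomes
\begin{equation}
\alpha_j\,\chi_{ij}(p_A)=\beta_i\,\chi_{ij}(p_B)\ .\label{test2}
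\end{equation}

Fix $\lambda_0$. Take three values of $\lambda_A$ that produce the three rows, and three values of $\lambda_B$ that produce the three columns. Over the nine combinations, the left sides of \eqref{test2} multiply to $+1$ and the right sides to $-1$. At least one combination fails.

Let $\eta$ be the probability of some disagreement. If $\eta>1/12$ we are done. Otherwise each row and each column has classical probability at least $\frac13-\frac1{12}=\frac14$. Draw the six values above independently from their conditional distributions, and average over them and over $\lambda_0$. This gives $\sum_{i,j}\PP(\text{failure}\,|\,i,j)\ge1$. Since $i$ and $j$ are independent, the test fails with probability at least $1/16$. The quantum reports never fail, so that $\eta\ge1/16$. This proves the lemma.

Such chains fit into Eq.~\eqref{ham}. Give each site on the axis a right-moving and a left-moving register. As bond term take $\pi/2$ times the operator that swaps the right-mover at $x$ with the left-mover at $x+1$. At each integer time, exchange the two registers within every site. Their contents then travel one site per unit of time, in opposite directions. A pair created at a site is shared, $t$ units later, by two sites $2t$ apart.

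\paragraph{One time.} Put $t=t_1$. Take $2v+2$ stations spaced by $2t$, with pairs created midway at time 0, and let the reports be the records at time $t$. The lemma applies with $R=vt$.

A ball of radius $r$ covers $g=\lfloor r/t\rfloor+1\ge\frac12(1+r/t)$ consecutive stations. The chain is thus covered by $\lceil(2v+2)/g\rceil\le2\max(1,4v/g)$ windows. One of them has
\begin{equation}
\mathrm{err}(W)\ge\frac1{32}\min\Big(1,\frac{1+r/t_1}{8v}\Big)\ .\label{onetime}
\end{equation}

\paragraph{Many times.} Repeating this experiment does not yet give the logarithm, because the automaton might put its errors at the same few sites every time. We prevent this by making each error occupy a region that grows with time.

Let $N$ be the smallest power of two with $N\ge16v+6$, so that $N\le44v$. Consider the lengths $w=2,4,8,\dots$ for which $t_1\le4w\le t_2$. Suppose there are $m\ge1$ of them, and let $I$ be the interval $[0,Nw_{\max})$ on the axis. For each $w$, divide $I$ into chains of length $Nw$, and each chain into $N$ blocks of length $w$. Each block has a station at its left end.

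The experiment for $w$ starts at time $2w$, when all registers are reset and the pairs are created. The stations measure at time $2w+w/2$. Each then sends its report through its block in an additional right-moving register, which is included in the swaps. Every site of the block keeps a copy, and gives it as its record at time $4w$. The next experiment then begins, so that the site dimension is bounded by an absolute constant.

Define the classical report of a block as the value displayed by more than half of its sites at time $4w$, or a default if there is none. It depends on the data within $R=(4v+1)w$ of the station, and $(N-1)w>4R$. So the lemma applies to every chain.

Let $S$ be the set of sites in $I$ with an error at some time in $[t_1,t_2]$. Call a dyadic subinterval of $I$ \emph{heavy} if at least half of its sites are in $S$. Call a chain \emph{spoiled} if one of its $N$ blocks is heavy. A block with a wrong report is heavy, so that every chain is spoiled with probability at least $1/16$. The total length of the spoiled chains, added over all $w$, has expectation at least $m|I|/16$.

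On the other hand, the maximal heavy intervals $G$ are disjoint, and $\sum|G|\le2|S|$. A spoiled chain with block length $w$ meets some $G$ with $|G|\ge w$. As all intervals are dyadic, the chains with block length $w$ that meet a given $G$ have total length $\max(Nw,|G|)$. Adding over $w\le|G|$ gives at most $(2N+m)|G|$. The spoiled chains therefore have total length at most $2(2N+m)|S|$.

Comparing the two estimates, we find a site $x$ with
\begin{equation}
\PP(x\in S)\ge\frac{m}{32(2N+m)}\ge\frac1{64}\min\Big(1,\frac m{88v}\Big)\ .\label{manytimes}
\end{equation}
This is also a lower bound on $\mathrm{err}(W)$ for the window centred at $x$.

To finish, write $a=1+r/t_1$ and $\Lambda=\log_2(t_2/t_1)$. If $\Lambda\le8a$, then $\Delta\le9a$, and \eqref{onetime} implies \eqref{lower}. If $\Lambda>8a$, then $m\ge\Lambda-4\ge\Lambda/2\ge4\Delta/9$, and \eqref{manytimes} implies \eqref{lower}. Theorem~B is proved.

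\section{A note on settings chosen from outside}\label{free}

Ref.~\cite{tH21} stresses that the observers must obey the automaton's equations. We can now say how much this is worth.

Suppose instead that the choice of measurements at site $x$ during $(t-1,t]$ is handed to the cell at time $t-1$. The distribution of the initial data may not depend on these settings. For each fixed assignment of settings, we ask for a coupling in which every record up to time $T$ has error at most $\varepsilon$.

\begin{quote}{\bf Theorem C.} \emph{With external settings, the smallest $\varepsilon$ that can be guaranteed for all quantum models is $\min(1,T/v)$, up to factors depending only on $d$. The lower bound holds even for arbitrarily correlated initial data.}\end{quote}

For the upper bound we may assume $v\ge3$. Use a single partition, with $L_0=\lfloor v/3\rfloor\ge v/6$, and draw the records successively in each domain, as in step (iii). A display needs only the initial data within $3L_0$, and the settings already supplied within $2L_0$. These arrive within one unit of time. To construct the coupling, fix the settings and apply steps (i) and (ii) with $L_k=2^kL_0$ and all $T_k=T$. The derivation of \eqref{tail} is unchanged, and gives $\varepsilon\le12K_2T/v$.

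For the lower bound, take a chain with spacing $2T$ and $n=\lfloor v/T\rfloor+1$ links. Supply $i$ and $j$ at time $T-1$. The chain is longer than $2v$, so that no station learns both by time $T$. For any fixed initial data, the argument following \eqref{test2} shows that one of the nine pairs $(i,j)$ fails. Some pair thus fails with probability at least $1/9$, and
\begin{equation}
\varepsilon\ge\frac1{9(n+1)}\ge\frac1{9(v/T+2)}\ .
\end{equation}

For small $\varepsilon$, a closed world requires a hidden speed of order $1/\varepsilon$, whereas free observers require order $T/\varepsilon$. Giving up their freedom saves a factor $T$, and this is what allows a fixed speed to suffice forever.

\section{Consequences for model building}\label{building}

Hidden influences with a finite speed were proposed long ago~\cite{Eberhard}. If such models reproduce the quantum predictions wherever their signals can reach, then with free settings they allow superluminal communication~\cite{Bancal,Li}. Theorem~A does not conflict with this, since it has no external inputs and permits a small error. Nor does it conflict with the exponential lower bound of von Selzam and Marquardt~\cite{vSM} on the dimension of the hidden variables. That bound concerns exact, continuous and reversible dynamics for a whole family of states and processes.

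Theorem~B is a constraint on the programme of Ref.~\cite{tH21}. An automaton whose signals are limited to the observed speed of light, or to any fixed multiple of it, cannot reach arbitrary accuracy for all quantum models from independent initial data. One must accept either faster signals, or correlations in the initial state, or a definite rate of deviations.

Our construction has limitations of its own. It has a preferred frame, and it does not treat unbounded interactions or the continuum limit. The quantum state starts as a product, although any state that the dynamics prepares later is covered.

The rule is also tailored to the quantum model. It contains the quantum probabilities of finite domains, and evaluating it directly takes a time exponential in their volume. We have bounded the speed and the memory, but not the work done in a tick. In this respect the model of Slagle and Preskill~\cite{SP}, with its simple local rule, achieves something that ours does not.

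Finally, Theorem~B concerns the worst quantum model, and one coupling for the whole history. Particular models may allow smaller errors. So may the weaker demand that each window have nearly the right distribution separately.

\section{Concluding remarks}\label{conc}

Every quantum lattice model of the kind considered here has a local, deterministic and reversible imitation that starts from independent cells. Its error per record is bounded uniformly in volume and time. The best accuracy that can be guaranteed in a window is, up to constants,
\[
\min\Big(1,\ \frac{1+r/t_1+\log_2(t_2/t_1)}{v}\Big)\ .
\]
Two questions remain. The memory needed per cell lies between linear and polynomial in $T$, and we do not know its true growth. Also, the models in Section~\ref{bell} use carefully placed apparatus. It would be interesting to know whether a fixed translation invariant model can force an error of order $1/v$.

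\end{document}
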